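# Branching processes for nonlinear Neumann problems without moment conditions: existence, a spectral explosion test, and one-point explosion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barbu and Beznea associated a measure-valued branching process with the heat equation under the boundary condition $\partial_\nu u+\beta(u)=g$, for a class of small Lipschitz $\beta$. We determine all continuous $\beta$ for which such a process exists, on bounded Lipschitz domains in every dimension. We then prove a necessary and sufficient test for explosion. It is stated in terms of a principal eigenvalue and holds for space-dependent mechanisms and singular catalysts. For $\beta(u)=-u^m$ with $0<m<1$, we prove that the process explodes at exactly one point, which lies on the boundary.

## 1. Introduction and results

Let $D\subset\mathbb R^d$ be a bounded domain with boundary $\Gamma$ and surface measure $\sigma$. Consider

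$$\partial_tu=\tfrac12\Delta u-\alpha u\ \text{ in }D,\qquad \partial_\nu u+\beta(u)=g\ \text{ on }\Gamma,\qquad u(0)=f. \tag{1}$$

Barbu and Beznea [BB, Theorem 4.2] construct a branching Hunt process $X$ on the finite measures on $\overline D$, with lifetime $\zeta$, such that
$$u(t,x)=-\log\mathbb E_{\delta_x}[e^{-X_t(f)};\,t<\zeta].$$
Their construction assumes that $\Gamma$ is smooth, $d\le3$, $\alpha>0$, $0\le g\in C^1$, and
$$\beta(z)=\int_0^\infty(e^{-rz}-1)\,\eta(dr)-bz,\qquad b\ge0,$$
with $b+\int r\,\eta(dr)$ at most a trace constant of $D$. Their motivating limit case $\beta(z)=-z^m$ is not covered.

### Best previous results

**Construction.** Dynkin's theory [Dy], [Li, Chapter 2] allows the branching rate to be an additive functional, such as boundary local time. It already dispenses with smallness and with $d\le3$, but it requires a bounded first moment for the large jumps. Delmas and Vogt [DV] treat a quadratic boundary condition. Infinite-mean constructions include Neveu's mechanism at a constant rate [FS] and processes with finitely many types (see [LL]).

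**Explosion.** Without space dependence, explosion is decided by Grey's test $\int_{0+}dz/|\beta(z)|<\infty$ [Gre]. The same Osgood integral decides uniqueness of the zero solution for interior reactions $q(x)F(u)$ with linear boundary conditions [FW], [LRS]. Gripenberg [Gri] gives a test for scalar Abel–Volterra equations, which include (1) on a half-line with $\alpha=g=0$ and a nondecreasing concave flux. Nonuniqueness for power-law boundary fluxes is also known; see [CER].

I know of no earlier necessary and sufficient test for general space-dependent mechanisms, and no earlier description of where such a process explodes.

### Setting

Let $E$ be a compact metric space with a finite measure $dx$ of full support. Let $(B_t,\mathbf P_x)$ be a conservative Feller process on $E$ whose semigroup $P_t$ has a symmetric, jointly continuous density $p_t(x,y)$. Let $(\mathcal E,\mathcal F)$ be its Dirichlet form and put $\mathcal C=\mathcal F\cap C(E)$.

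Let $\kappa$ be a finite measure on $E$, the *catalyst*. We assume that there are $C_0\ge1$ and $\gamma,\theta>0$ such that, for $0<t\le1$ and $x,y\in E$,

$$e^{-C_0t^{-\gamma}}\le p_t(x,y)\le C_0t^{-\gamma},\qquad \int_0^t\!\!\int p_s(x,y')\,\kappa(dy')\,ds\le C_0t^\theta. \tag{H}$$

Write $C_+$ and $C_{++}$ for the nonnegative and the strictly positive functions in $C(E)$. Let $M$ be the space of finite measures on $E$ with the weak topology, and put $e_f(\mu)=e^{-\mu(f)}$.

A *reaction term* is a Borel function $\phi:E\times[0,\infty)\to\mathbb R$ that is continuous in the second variable and bounded on each $E\times[0,R]$. A *solution* with initial value $f\in C_+$ is a continuous $u\ge0$ on $[0,\infty)\times E$ satisfying

$$u=Pf+G\phi(u),\qquad G\xi(t,x):=\int_0^t\!\!\int p_{t-s}(x,y)\,\xi(s,y)\,\kappa(dy)\,ds. \tag{2}$$

Here $\phi(u)(s,y)=\phi(y,u(s,y))$. Changing $\phi$ on a $\kappa$-null set does not affect (2), and we do so freely.

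Problem (1) is the case in which $B$ is reflected Brownian motion on $E=\overline D$ and

$$\kappa=dx+\tfrac12\sigma,\qquad \phi(x,z)=-\alpha z\ \ (x\in D),\qquad \phi(x,z)=g(x)-\beta(z)\ \ (x\in\Gamma). \tag{3}$$

Section 6 verifies (H) for every bounded Lipschitz domain.

### Results

**Theorem 1 (existence).** For a reaction term $\phi$ the following are equivalent.

(a) For $\kappa$-a.e. $x$,
$$\phi(x,z)=g(x)+b(x)z-c(x)z^2+\int_{(0,\infty)}\big(1-e^{-rz}-rz1_{r\le1}\big)\,n(x,dr), \tag{4}$$
where $g(x),c(x)\ge0$, $b(x)\in\mathbb R$, and $n(x,\cdot)$ is a measure with $\int(1\wedge r^2)\,n(x,dr)<\infty$.

(b) There is a branching Hunt process $X$ on $M$, with Feller semigroup $(Q_t)$, such that for every $f\in C_+$
$$Q_te_f(\mu)=\mathbb E_\mu[e_f(X_t);\,t<\zeta]=e^{-\mu(V_tf)}, \tag{5}$$
where $Vf$ is a solution of (2) with initial value $f$.

In that case the law of $X$ is unique and $Vf$ is the maximal solution. For nonnegative $f,\rho\in\mathcal C$ and $\mu=\rho\,dx$, the generator is given by
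$$\lim_{t\downarrow0}\frac{Q_te_f(\mu)-e_f(\mu)}t=e_f(\mu)\Big(\mathcal E(\rho,f)-\int\rho\,\phi(\cdot,f)\,d\kappa\Big). \tag{6}$$

Call a reaction term *concave* if each $\phi(x,\cdot)$ is concave and $g:=\phi(\cdot,0)\ge0$. This includes (4). For $z>0$ define the principal eigenvalue
$$\lambda(z)=\sup\Big\{\int\frac{\phi(x,z)}{z}\,\rho(x)^2\,\kappa(dx)-\mathcal E(\rho,\rho):\ \rho\in\mathcal C,\ \|\rho\|_2=1\Big\}.$$

**Theorem 2 (uniqueness and explosion).** Let $\phi$ be concave. Then every $f\in C_+$ has a maximal solution $Vf$. Put $v=V0$.

(i) The solution is unique if $f\not\equiv0$ or $\kappa(g)>0$. If $f=0$ and $g=0$, the solutions are exactly $v((t-\tau)_+)$ with $\tau\in[0,\infty]$.

(ii) Let $g=0$. Then $v\equiv0$ if and only if
$$\boxed{\ \int_0^1\frac{dz}{z\,\max\{1,\lambda(z)\}}=\infty.\ } \tag{7}$$
Otherwise $v(t,x)>0$ for all $t>0$ and $x\in E$.

(iii) Under (4), $\mathbb P_\mu(\zeta>t)=e^{-\mu(v(t))}$. Hence $X$ is conservative if and only if $\kappa(g)=0$ and (7) holds. If $g=0$, then $X_t(E)\to\infty$ as $t\uparrow\zeta$, almost surely on $\{\zeta<\infty\}$.

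**Corollary 3 (the Neumann problem).** Let $D\subset\mathbb R^d$, $d\ge1$, be a bounded Lipschitz domain. Let $\alpha\ge0$, let $g$ be bounded and Borel, and let $\beta$ be continuous with $\beta(0)=0$. The process of Theorem 1 exists for (1) if and only if $g\ge0$ a.e. and
$$\beta(z)=-bz+cz^2+\int(e^{-rz}-1+rz1_{r\le1})\,n(dr),$$
with $b,c,n$ as in (4). When $g=0$, it explodes with positive probability from every $\mu\neq0$ if
$$\beta<0\text{ near }0\qquad\text{and}\qquad\int_{0+}\frac{z\,dz}{\beta(z)^2}<\infty,$$
and it is conservative otherwise.

This test differs from Grey's. If $-\beta(z)\asymp z\log^p(1/z)$ near $0$, explosion occurs exactly when $p>1/2$, whereas Grey's threshold is $p>1$. In particular, Neveu's mechanism $z\log z$ is conservative at a constant rate but explosive on the boundary.

**Theorem 4 (one-point explosion).** In Corollary 3 take $g=0$ and $\beta(z)=-z^m$ with $0<m<1$.

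(i) $\mathbb P_{\delta_x}(\zeta\le t)\asymp t^{1/(2(1-m))}$, uniformly in $x\in\Gamma$ and $0<t\le1$.

(ii) For every $\mu$, almost surely on $\{\zeta<\infty\}$, there is a point $Z\in\Gamma$ such that every open neighbourhood $U$ of $Z$ satisfies
$$\lim_{t\uparrow\zeta}X_t(U)=\infty,\qquad \limsup_{t\uparrow\zeta}X_t(E\setminus U)<\infty .$$

The finite-mean case of (a)⇒(b) is classical. The new results are the equivalence in Theorem 1 with no moment assumption, Theorem 2 with its consequences, and Theorem 4.

## 2. Linear tools

For bounded Borel $\xi$, (H) gives $\|G\xi(t)\|_\infty\le C_0t^\theta\|\xi\|_\infty$ for $t\le1$. Removing the times $t-s<\delta$ from the integral exhibits $G\xi$ as a uniform limit of continuous functions, so $G\xi$ is continuous.

In the norm $\sup_{t\le T}e^{-Nt}\|\xi(t)\|_\infty$, the norm of $G$ tends to $0$ as $N\to\infty$. So equations of type (2) with a uniformly Lipschitz nonlinearity have a unique bounded solution on $[0,T]$. By the Chapman–Kolmogorov equation, they can be restarted at any time.

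The measure $\kappa$ is finite and has bounded $1$-potential. By [FOT, Theorem 5.1.6] there is a positive continuous additive functional $K$, defined for every starting point, with
$$G\xi(t,x)=\mathbf E_x\int_0^t\xi(t-s,B_s)\,dK_s.$$
Khasminskii's lemma gives $\mathbf E_xe^{LK_t}\le2$ when $t\le1$ and $LC_0t^\theta\le\frac12$. By the Markov property, for $L\ge0$,
$$\Pi(L,t):=\sup_x\mathbf E_xe^{LK_t}\le2\exp\big(C(1+L^{1/\theta})t\big). \tag{8}$$

For bounded Borel $q,\xi$, the solution of $w=Pf+G(qw+\xi)$ is given by the Feynman–Kac formula
$$w(t,x)=\mathbf E_x\Big[I_tf(B_t)+\int_0^tI_s\,\xi(t-s,B_s)\,dK_s\Big],\qquad I_s=e^{\int_0^sq(t-r,B_r)\,dK_r}. \tag{9}$$
Indeed, $w(t-s,B_s)+\int_0^s(qw+\xi)(t-r,B_r)\,dK_r$ is a martingale in $s$. Integration by parts against $I_s$ gives (9), with (8) ensuring integrability.

Put $S^L_tf(x)=\mathbf E_x[e^{LK_t}f(B_t)]$. This semigroup is symmetric, because each term of the series $\sum_jL^jG^jP$ is. For $L\ge0$ and $f\in C_+$,
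$$(S_t^Lf)^2\le\Pi(2L,t)\,P_t(f^2),\qquad \|S_t^Lf\|_\infty\le\Pi(2L,t)\,\|p_{t/2}\|_\infty\|f\|_1. \tag{10}$$
The first bound is Cauchy–Schwarz. It bounds $S^L_{t/2}:L^2\to L^\infty$, and by symmetry $S^L_{t/2}:L^1\to L^2$. Composing the two gives the second bound.

The logarithmic test function in the next lemma is borrowed from [BG] and [CM].

**Lemma 5.** Let $u=Pf+G\xi$ on $[0,T]$, with $f\in C(E)$ and $\xi$ bounded and Borel.

(a) We have $u(s)\in\mathcal C$ for a.e. $s$, and
$$\|u(t)\|_2^2-\|f\|_2^2=2\int_0^t\Big(\int\xi u\,d\kappa-\mathcal E(u,u)\Big)ds .$$

(b) If $u>0$ on $[0,T]\times E$ and $\rho\in\mathcal C$, then
$$\int\rho^2\log\frac{u(t)}f\,dx\ge\int_0^t\Big(\int\frac\xi u\,\rho^2\,d\kappa-\mathcal E(\rho,\rho)\Big)ds .$$

*Proof.* Put $u_\delta=P_\delta u$. It solves the heat equation with source $\int p_\delta(\cdot,y)\xi(s,y)\,\kappa(dy)$. This source and $P_\delta f$ are bounded in the domain of the $L^2$ generator. So $u_\delta$ is Lipschitz in time with values in $L^2$, and for a.e. $s$
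$$\langle\partial_su_\delta,\psi\rangle=-\mathcal E(u_\delta,\psi)+\int\xi\,P_\delta\psi\,d\kappa\qquad(\psi\in\mathcal C).$$

For (a), take $\psi=u_\delta$, integrate in time, and let $\delta\downarrow0$. Here $P_\delta u\to u$ uniformly. By the spectral theorem, $\mathcal E(u_\delta,u_\delta)$ increases to $\mathcal E(u,u)$, which is read as $\infty$ outside $\mathcal F$.

For (b), take $\psi=\rho^2/u_\delta\in\mathcal C$. For $a,a'>0$ we have $(a-a')(y^2/a-y'^2/a')\le(y-y')^2$. Insert this in
$$\mathcal E(\psi_1,\psi_2)=\lim_{r\downarrow0}\frac1{2r}\iint(\psi_1(x)-\psi_1(y))(\psi_2(x)-\psi_2(y))\,p_r(x,y)\,dx\,dy$$
to get $\mathcal E(u_\delta,\rho^2/u_\delta)\le\mathcal E(\rho,\rho)$. Integrate in time and let $\delta\downarrow0$. ∎

Applying (b) to $u=S^L1$ at $t=1$ and using (8) gives
$$L\int\rho^2d\kappa-\mathcal E(\rho,\rho)\le C(1+L^{1/\theta})\|\rho\|_2^2. \tag{11}$$
In particular $\lambda(z)<\infty$.

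## 3. Concave reaction terms: proof of Theorem 2(i)

Let $\phi$ be concave. Then $\phi(x,z)/z$ is nonincreasing in $z$, and so is $\phi(x,z+w)-\phi(x,z)$ for each $w\ge0$.

A continuous $u\ge0$ is a *subsolution* if $u=Pu(0)+G\xi$ with $\xi$ locally bounded and $\xi\le\phi(u)$. It is a *supersolution* if instead $\xi\ge\phi(u)$.

**Lemma 6 (comparison).** Let $u_1$ be a subsolution and $u_2$ a supersolution on $[0,T]$, with $u_1(0)\le u_2(0)$. If one of them is strictly positive on $[0,T]\times E$, then $u_1\le u_2$.

*Proof.* We have $\varepsilon\le u_1\vee u_2\le R$ for some $\varepsilon,R>0$. The difference quotient $q$ of $\phi$ between $u_1$ and $u_2$ lies between the chord slopes over $[R,R+1]$ and $[0,\varepsilon]$, so it is bounded. (Set $q=0$ where $u_1=u_2$.) Then $w=u_2-u_1$ solves $w=Pw(0)+G(qw+\xi)$ with $\xi\ge0$, and (9) gives $w\ge0$. ∎

**Existence.** Let $f\in C_{++}$ and fix $T$. With $A=\sup|\phi(\cdot,1)|$, the function $\overline u=(1\vee\|f\|_\infty)S^A1\ge1$ is a supersolution. Let $R$ be its maximum on $[0,T]\times E$, and put $L=\sup|\phi(\cdot,R)|/R$.

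By concavity $\phi(x,z)\ge-Lz$ on $[0,R]$. So $\underline u=S^{-L}f$ is a subsolution, with minimum $\varepsilon>0$.

Solve (2) with the Lipschitz nonlinearity $\phi(x,(z\vee\varepsilon)\wedge R)$. The argument of Lemma 6 places this solution between $\underline u$ and $\overline u$, so it solves (2) itself. By Lemma 6 it is the only solution. Since $T$ is arbitrary, this defines $Vf$. The bounds $\varepsilon,R$ depend only on $f$, $T$ and local bounds for $|\phi|$.

For $f\in C_+$, let $Vf$ be the decreasing limit of $V(f+\varepsilon)$ as $\varepsilon\downarrow0$. By dominated convergence it satisfies (2), so it is continuous. By Dini's theorem the convergence is locally uniform.

By Lemma 6, $Vf$ dominates every subsolution with initial value at most $f$. Thus $V_t$ is monotone and $V_{t+s}f\le V_tV_sf$. Conversely, $V_tV_sf\le V_tV_s(f+\varepsilon)=V_{t+s}(f+\varepsilon)$. So $(V_t)$ is a semigroup on $C_+$.

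**A lower bound.** Let $u\le R$ be any solution on $[0,T]$ with initial value $f$, and define $L$ from $R$ as above. Then (9) gives $u\ge S^{-L}f$. Cauchy–Schwarz gives $(P_tf)^2\le(S_t^{-L}f)(S_t^Lf)$. Hence
$$u(t,x)\ge c\,(P_tf(x))^2,\qquad c=\big(R\,\Pi(L,T)\big)^{-1}. \tag{12}$$

**Classification.** Let $u$ be a solution with initial value $f$, and put $\tau=\inf\{t:u(t)\not\equiv0\}$. By (12), $u(t)>0$ for $t>\tau$. If $\tau>0$, then $f=0$ and $Gg$ vanishes for small times, so $\kappa(g)=0$. After a time shift, it therefore suffices to show that $u=Vf$ when $\tau=0$.

For $s>0$ we have $u(s)\in C_{++}$, so $u(t+s)=V_tu(s)\ge v(t)$. Letting $s\downarrow0$ gives $u\ge v$. Put $w=Vf-u\ge0$. Then $v+w=G\xi$, where
$$\xi=\phi(v)+\phi(u+w)-\phi(u)\le\phi(v+w)$$
by concavity. So $v+w$ is a subsolution with initial value $0$. Hence $v+w\le v$, that is, $w=0$.

When $g=0$, the delayed functions $v((t-\tau)_+)$ are clearly solutions. This proves (i). If $v\not\equiv0$, the same argument applied to $u=v$ gives $v(\tau+\cdot)=v$, so $v(t)>0$ for all $t>0$. ∎

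Uniqueness up to delay has precedents for $u_t=\Delta u+u^p$ [AE] and for Crump–Mode–Jagers processes [AKMS].

## 4. Proof of Theorem 1

### (a) implies (b)

We follow the semigroup method of [Wa] and [Fi], in a form that uses no moments. A branching process is one with $Q_t(\mu+\mu',\cdot)=Q_t(\mu,\cdot)*Q_t(\mu',\cdot)$.

**Step 1: a cone of functionals.** Let $\widehat M=M\cup\{\infty\}$ be the one-point compactification. For $f\in C_{++}$, the function $e_f$ extends continuously to $\widehat M$ by $e_f(\infty)=0$.

Let $\mathcal L$ be the set of functionals $f\mapsto\int e_f\,dQ$ on $C_{++}$, where $Q$ is a probability on $\widehat M$. This set is convex, closed under products, and compact for pointwise convergence. Define
$$\mathcal I=\{F:C_{++}\to[0,\infty):\ e^{-aF}\in\mathcal L\text{ for all }a>0\}.$$
Then $\mathcal I$ is a closed convex cone in $\mathbb R^{C_{++}}$. It contains the nonnegative constants and the maps $f\mapsto\mu(f)$. It has two further properties.

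- By the Hahn–Banach theorem, it is closed under pointwise finite integrals against positive measures.
- If $F\in\mathcal I$, then $1-e^{-F}\in\mathcal I$, because $e^{-a(1-e^{-F})}=\sum_je^{-a}\frac{a^j}{j!}e^{-jF}$.

We claim that $f\mapsto V_tf(x)$ belongs to $\mathcal I$.

The characteristics in (4) are Borel in $x$, by Laplace inversion of $-\partial_z^2\phi$. Moreover
$$2\phi(x,1)-\phi(x,0)-\phi(x,2)=2c(x)+\int(1-e^{-r})^2\,n(x,dr).$$
So $c$ and $\int(1\wedge r^2)\,n(\cdot,dr)$ are bounded, and hence so is $b$.

**Step 2: bounded jump rate.** Suppose that $c=0$ and $\sup_xn(x,(0,\infty))<\infty$. For large $L$,
$$\psi(x,z):=\phi(x,z)+Lz=g(x)+b'(x)z+\int(1-e^{-rz})\,n(x,dr),\qquad b'\ge0 .$$
Put $u_0=S^{-L}f$ and
$$u_{j+1}(t,x)=S_t^{-L}f(x)+\mathbf E_x\int_0^te^{-LK_s}\psi\big(B_s,u_j(t-s,B_s)\big)\,dK_s .$$
By (9), $Vf$ is a fixed point of this iteration. Since $\psi$ is nonnegative and nondecreasing in $z$, the $u_j$ increase to a fixed point $u\le Vf$. By (9) again, $u$ solves (2), so $u=Vf$. By induction each map $f\mapsto u_j(t,x)$ lies in $\mathcal I$, and so does the limit.

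**Step 3: the general case.** Define $\phi_k$ by replacing, in (4),
$$-cz^2+\int_{(0,1/k]}(1-e^{-rz}-rz)\,n(dr)\quad\text{with}\quad k^2\Big(2c+\int_{(0,1/k]}r^2\,n(dr)\Big)\Big(1-e^{-z/k}-\frac zk\Big).$$
Step 2 applies to $\phi_k$, and Taylor's formula gives $|\phi_k-\phi|\le Cz^3/k$.

On $[0,T]$, the corresponding solutions $V^kf$ and $Vf$ take values in one interval $[\varepsilon,R]$, independent of $k$. Their difference therefore solves $w=G(qw+\xi_k)$, with $q$ uniformly bounded and $\|\xi_k\|_\infty\to0$. By (9), $V^kf\to Vf$. This proves the claim.

**Step 4: the process.** For each $\mu$, the map $f\mapsto\mu(V_tf)$ lies in $\mathcal I$. So there is a subprobability $Q_t(\mu,\cdot)$ on $M$ with $Q_te_f=e_{V_tf}$ for $f\in C_{++}$.

By the Stone–Weierstrass theorem these $e_f$ span a dense subspace of $C_0(M)$, and $Q_t$ preserves this subspace. Hence $Q_t$ is unique and maps $C_0(M)$ into itself.

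The semigroup and branching properties follow from $Q_te_f=e_{V_tf}$. Also $Q_te_f\to e_f$ as $t\downarrow0$. So $(Q_t)$ is a Feller semigroup, and it is the transition function of a Hunt process with cemetery $\infty$ [BlG, Theorem I.9.4]. Monotone convergence extends (5) to $f\in C_+$.

Finally, for any reaction term, any solution $u$ with initial value $f$, and any $\rho\in C_+$, symmetry and dominated convergence give
$$\frac1t\int\rho\,(u(t)-P_tf)\,dx=\frac1t\int_0^t\!\!\int(P_{t-s}\rho)\,\phi(u(s))\,d\kappa\,ds\ \xrightarrow[t\downarrow0]{}\ \int\rho\,\phi(\cdot,f)\,d\kappa. \tag{13}$$
This proves (6).

### (b) implies (a)

Fix $\rho\in C_+$. For constants $z>0$ put $F_t(z)=\int\rho\,V_tz\,dx$. For every $a>0$, the function $e^{-aF_t(z)}=Q_te_z(a\rho\,dx)$ is completely monotone in $z$. So $F_t$ is a Bernstein function [SSV, Chapter 3]. With $\Delta_h$ denoting the forward difference, it follows that
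$$F_t(2z)\le2F_t(z),\qquad(-1)^j\Delta_h^jF_t(z)\le0\quad(j\ge2).$$

These inequalities are unchanged by subtracting a multiple of $z$. By (13) they hold for $z\mapsto\int\rho\,\phi(\cdot,z)\,d\kappa$. Since $\rho$ is arbitrary, for $\kappa$-a.e. $x$ they hold for $\varphi=\phi(x,\cdot)$, first for rational $z,h$ and then for all $z,h>0$ by continuity.

The first inequality gives $\varphi(0)\ge0$. The others give $(-1)^j\varphi^{(j)}\le0$ in the sense of distributions, for all $j\ge2$. Thus $\varphi$ is smooth on $(0,\infty)$ and $-\varphi''$ is completely monotone. By Bernstein's theorem,
$$-\varphi''(z)=2c+\int_{(0,\infty)}e^{-rz}r^2\,n(dr).$$
Let $z\downarrow0$ in $-\Delta_1^2\varphi(z)=2c+\int e^{-rz}(1-e^{-r})^2\,n(dr)$. This gives $\int(1\wedge r^2)\,n(dr)<\infty$. Integrating twice yields (4). ∎

## 5. The explosion test: proof of Theorem 2(ii) and (iii)

Let $g=0$. Put $\Lambda=1\vee\lambda$, a nonincreasing function, and $A=1\vee\sup_{E\times[0,1]}|\phi|$.

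### Divergence implies $v\equiv0$

For $0<z\le1$ and $w\ge0$,
$$w\,\phi(x,w)\le w^2\,\frac{\phi(x,z)}z+2Az .$$
For $w\ge z$ this follows from the monotonicity of $\phi(x,w)/w$. For $w<z$, both terms containing $\phi$ are at most $Az$ in absolute value.

By Lemma 5(a), $Y(t)=\|v(t)\|_2^2$ is absolutely continuous, and for a.e. $t$
$$Y'\le2\lambda(z)Y+4A\kappa(E)z\qquad\text{for all }z\in(0,1].$$
Choose $z=Y(t)$. Then $Y'\le CY\Lambda(Y)$ a.e. on $\{0<Y\le1\}$.

If $v\not\equiv0$, then $Y(0)=0$ and $0<Y\le1$ on some interval $(0,t_1]$. Therefore
$$\int_0^{Y(t_1)}\frac{dz}{z\Lambda(z)}\le Ct_1,$$
and (7) fails.

### Convergence implies $v\not\equiv0$

The place where growth is fastest may change with the level $z$. The next lemma spreads growth at one place over all of $E$ and loses only a fixed power of $z$. The integral (7) is insensitive to such a loss.

**Lemma 7.** There are $N\ge1$ and $z_*>0$ with the following property. If $z\le z_*$ and $\lambda(z)>0$, then $V_T(z^{2N})\ge z^N$ on $E$ for some time
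$$T\le\frac{2N\ell}{\lambda(z)}+\ell^{-1/\gamma},\qquad\text{where }\ell=\log(1/z).$$

*Proof.* Let $z\le1/4$, $0<\varepsilon\le z/4$ and $u=V\varepsilon$. Let $t_1$ be the first time at which $\max_Eu=z$.

Up to time $t_1$ we have $\phi(u)/u\ge\phi(\cdot,z)/z$. Lemma 5(b), optimised over $\rho$, therefore gives
$$t_1\lambda(z)\le\log(z/\varepsilon).$$
In particular $t_1<\infty$.

Define $\tau\le1$ by $AC_0\tau^\theta=z/2$. Over a subinterval of $[0,t_1]$ of length at most $\tau$, the reaction term contributes at most $z/2$ to (2). Hence $t_0:=t_1-\tau$ is positive, and
$$z\le\|P_\tau u(t_0)\|_\infty+\frac z2\le C_0\tau^{-\gamma}\|u(t_0)\|_1+\frac z2 .$$
So $\|u(t_0)\|_1\ge cz^{1+\gamma/\theta}$.

Take $s=\ell^{-1/\gamma}\le1$. By (H), $p_s\ge z^{C_0}$. Since $u(t_0+\cdot)\le V1$, the bound (12) applies with a constant independent of $z$ and $\varepsilon$. It gives
$$u(t_0+s)\ge c'z^{2(C_0+1+\gamma/\theta)} .$$
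Now take $N=2(C_0+1+\gamma/\theta)+1$, $z_*=c'\wedge\frac14$ and $\varepsilon=z^{2N}$. ∎

Suppose the integral in (7) converges. Then $\lambda(z)\to\infty$ as $z\downarrow0$. Put $z_k=\exp(-2^k)$. By monotonicity,
$$\sum_{k\ge1}\frac{2^{k-1}}{\Lambda(z_k)}\le\int_0^\infty\frac{d\ell}{\Lambda(e^{-\ell})}<\infty .$$
So for some $k_0$, Lemma 7 gives times $T_k$, $k\ge k_0$, with finite sum $T$ and
$$V_{T_k}(z_{k+1}^N)\ge z_k^N.$$
By monotonicity and the semigroup property,
$$V_{T_{k_0}+\dots+T_k}(z_{k+1}^N)\ge z_{k_0}^N .$$
Since $V\varepsilon\to v$ locally uniformly, letting $k\to\infty$ gives $v(T)\ge z_{k_0}^N>0$. Positivity for all $t>0$ was shown in Section 3. This proves (ii).

### The lifetime

The formula for $\mathbb P_\mu(\zeta>t)$ is (5) with $f=0$. If $\kappa(g)>0$, then $0$ is not a solution, so $v\not\equiv0$.

Now let $g=0$ and fix $0<t_0<T$. For $h\le1$, the difference $V(1+v(h))-V1$ solves a linear equation on $[0,T]$ whose coefficient is bounded uniformly in $h$. For $t\in[t_0,T]$, the Markov property, (9) and (10) give
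$$\mathbb E_\mu[e_1(X_t);\,t<\zeta\le t+h]\le\mu\big(V_t(1+v(h))-V_t1\big)\le C\|v(h)\|_1 .$$
By dominated convergence,
$$\|v(h)\|_1=\int_0^h\!\!\int\phi(v(s))\,d\kappa\,ds=o(h).$$

Let $\zeta_h$ be the largest multiple of $h$ strictly below $\zeta$. Summing over the multiples of $h$ in $[t_0,T]$ gives
$$\mathbb E_\mu[e_1(X_{\zeta_h});\,2t_0<\zeta\le T]\to0\qquad(h\downarrow0).$$
Paths have left limits in $\widehat M$, and $\zeta>0$ almost surely. Hence $X_{\zeta-}=\infty$ on $\{\zeta<\infty\}$. ∎

## 6. The Neumann problem

On a bounded Lipschitz domain, reflected Brownian motion has $\mathcal F=H^1(D)$ and $\mathcal E(\rho,\rho)=\frac12\int|\nabla\rho|^2$. Its density is jointly continuous up to the boundary, and for $t\le T$
$$ct^{-d/2}e^{-C|x-y|^2/t}\le p_t(x,y)\le Ct^{-d/2}e^{-c|x-y|^2/t};$$
see [BH] and [GS, Theorem 3.10].

Small balls of radius $r$ centred on $\Gamma$ have surface measure comparable to $r^{d-1}$. Hence, for $t\le T$,
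$$\int p_t(x,y)\,\sigma(dy)\le Ct^{-1/2}\ \ (x\in\overline D),\qquad\int p_t(x,y)\,\sigma(dy)\ge ct^{-1/2}\ \ (x\in\Gamma). \tag{14}$$
So (H) holds for (3), with $\theta=\frac12$. Here $K_t$ is $t$ plus boundary local time. Lemma 5(a), together with testing against Neumann eigenfunctions, identifies the solutions of (2) with the nonnegative continuous weak solutions of (1).

*Proof of Corollary 3.* The existence statement is Theorem 1. For the second statement, put $a(z)=-\beta(z)/z$, which is nonincreasing.

If $a(0+)<\infty$, then $\lambda$ is bounded above by (11). So $X$ is conservative, and the stated explosion condition fails.

If $a(0+)=\infty$, then (11) gives $\lambda(z)\le Ca(z)^2$ for small $z$. For the reverse bound, take $\rho(x)=(1-|x-x_0|/r)_+$ with $x_0\in\Gamma$. Then
$$\int\rho^2d\sigma\ge cr^{d-1},\qquad\int|\nabla\rho|^2\le Cr^{d-2},\qquad\|\rho\|_2^2\le Cr^d .$$
Choosing $r=C'/a(z)$ with $C'$ large gives $\lambda(z)\ge c'a(z)^2-\alpha$. Thus $\lambda\asymp a^2$ near $0$, and Theorem 2 applies. ∎

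**Example (an exact threshold).** For space-dependent mechanisms, (7) detects precise constants. Let $d\ge3$, and let $D$ coincide with a half-space near $0\in\Gamma$. Take $\alpha=0$, $A>0$ and
$$\partial_\nu u=1-e^{-Au/|x|}.$$
At every $x\neq0$ this mechanism has finite mean. Let $H_d>0$ be the best constant in Kato's inequality (see [DDM]):
$$\int_{\mathbb R^d_+}|\nabla\rho|^2\ge H_d\int_{\partial\mathbb R^d_+}\frac{\rho^2}{|x|}.$$
Then *the process is conservative if and only if $A\le H_d$.*

Suppose $A\le H_d$. We have $\phi(x,z)/z\le A/|x|$ on $\Gamma$. Take a smooth partition $\chi_1^2+\chi_2^2=1$, with $\chi_1=1$ near $0$ and $\chi_1$ supported where $D$ is a half-space. Then
$$\sum_i\mathcal E(\chi_i\rho,\chi_i\rho)\le\mathcal E(\rho,\rho)+C\|\rho\|_2^2.$$
Apply Kato's inequality to $\chi_1\rho$ and (11) to $\chi_2\rho$. This shows that $\lambda$ is bounded.

Suppose $A>H_d$. By monotone convergence there are $z_0>0$ and a smooth compactly supported $\rho$ with
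$$\int_{\partial\mathbb R^d_+}z_0^{-1}(1-e^{-Az_0/|x|})\rho^2>\int_{\mathbb R^d_+}|\nabla\rho|^2 .$$
Testing with $\rho(z_0x/z)$ gives $\lambda(z)\ge cz^{-2}$ for small $z$, so (7) fails. This is a branching counterpart of the Baras–Goldstein threshold [BG].

## 7. One-point explosion: proof of Theorem 4

Fix $T\ge1$ and put $\omega=1/(2(1-m))$. Constants may depend on $T$.

**Step 1: the size of $v$.** We show that
$$v(t,x)\asymp t^\omega\qquad(x\in\Gamma,\ 0<t\le T), \tag{15}$$
which gives (i).

Since $v\le G(v^m)$, the quantity $\overline v=\sup_{s\le t}\|v(s)\|_\infty$ satisfies $\overline v\le Ct^{1/2}\overline v^{\,m}$. This gives the upper bound.

For the lower bound, let $A_\varepsilon\in(0,\infty)$ be the infimum of $t^{-\omega}V_t\varepsilon(x)$ over $(0,T]\times\Gamma$. By (9) and (14), for $x\in\Gamma$,
$$V_t\varepsilon(x)\ge c\int_0^t(t-s)^{-1/2}(A_\varepsilon s^\omega)^m\,ds=c'A_\varepsilon^mt^\omega .$$
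So $A_\varepsilon^{1-m}\ge c'$. Let $\varepsilon\downarrow0$.

By (15), difference quotients of $\phi$ between functions above $v$ are at most $Cs^{-1/2}$ at time $s$. By (8), $\Pi(Cs^{-1/2},s)$ is bounded for $s\le T$. So (9) and (10) show that every difference $w=V(f+a)-Vf$, with $f,a\in C_+$, satisfies
$$w(s)\le C\big(P_{s/2}[w(s/2)^2]\big)^{1/2},\qquad\|w(s)\|_\infty\le Cs^{-d/2}\|w(s/2)\|_1 . \tag{16}$$

Apply this with $f=0$ and $a=v(h)$, where $h\le1$. Then $\|w(s)\|_1=\int_s^{s+h}\int\phi(v)\,d\kappa\,dr\le Ch$. Hence
$$0\le v(s+h)-v(s)\le Chs^{-d/2}. \tag{17}$$

**Step 2: localisation.** Let $\eta>0$, $a\in C_+$ and $w=V(\eta+a)-V\eta$. Suppose that $\|w(s)\|_\infty\le Hs^{-d/2}$ on $(0,T]$. We claim that for all $r,N>0$,
$$w(s,x)\le C_{r,N}Hs^N\qquad\text{if }\operatorname{dist}(x,\operatorname{supp}a)\ge r, \tag{18}$$
with $C_{r,N}$ independent of $\eta$ and $a$.

Put $s_k=2^{-k}s$ and $r_k=\frac r2(1+2^{-k/4})$. Let $W_k$ be the supremum of $w(s_k)$ over points at distance at least $r_k$ from $\operatorname{supp}a$. By (16) and the Gaussian bound,
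$$W_k\le CW_{k+1}+CHs_k^{-d/2}\exp(-cr^22^{k/2}/s).$$
For fixed $\eta$ the difference quotients are bounded, so $w(s_k)\le C_\eta(P_{s_k}a^2)^{1/2}$. The Gaussian bound then gives $C^kW_k\to0$. Iterating the recursion and summing proves (18).

**Step 3: decoupling distant regions.** Let $\chi,f\in C_+$ have disjoint supports, with $\chi\le1$. Put
$$a=\chi v(h),\qquad y^*_\varepsilon=\sup_{s\le T}\|V_s(\varepsilon f)-v(s)\|_\infty .$$
Then $y^*_\varepsilon\to0$ as $\varepsilon\downarrow0$. We claim that for $t\in[t_0,T]$, where $t_0>0$,
$$\mathbb E_\mu\big[(1-e_a(X_t))(1-e_{\varepsilon f}(X_t));\,t<\zeta\big]\le C\,h\,y^*_\varepsilon, \tag{19}$$
with $C$ independent of $t$ and of $h,\varepsilon\in(0,1]$.

For $\eta\ge0$ define
$$u=V\eta,\qquad w=V(\eta+a)-u,\qquad y=V(\eta+\varepsilon f)-u,$$
$$J=u+w+y-V(\eta+a+\varepsilon f).$$

First let $\eta>0$. By concavity, $V\eta+Va-v$ is a strictly positive supersolution, so $w\le Va-v$. By (17), $w(s)\le Chs^{-d/2}$. In the same way $y\le y^*_\varepsilon$.

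Every point is at a fixed positive distance from at least one of the two supports. So (18) gives $wy\le C_Nhy^*_\varepsilon s^N$ on $E$, for every $N$.

The function $J$ solves $J=G(qJ+\xi)$, where $q\le Cs^{-1/2}$ and
$$\xi=\phi(u+w)+\phi(u+y)-\phi(u)-\phi(u+w+y).$$
In $D$ we have $\xi=0$. On $\Gamma$ we have $0\le\xi\le v^{m-2}wy$. By (15), $0\le\xi\le C_Nhy^*_\varepsilon s^N$ for every $N$. Now (9) gives $J\ge0$ and
$$\|J(s)\|_\infty\le C\|J(s/2)\|_\infty+C_Nhy^*_\varepsilon s^N,$$
where $C$ does not depend on $N$.

For fixed $\eta$ the coefficient $q$ is bounded, so $\|J(s)\|_\infty=O(s^N)$ for every $N$. Choose $N$ with $2^N>2C$ and iterate. This gives $\|J(t)\|_\infty\le C'hy^*_\varepsilon$, uniformly in $\eta$. Letting $\eta\downarrow0$ gives the same bound for $\eta=0$.

With $\eta=0$, (5) shows that the left side of (19) equals
$$e^{-\mu(v)}\big(1-e^{-\mu(w)}-e^{-\mu(y)}+e^{-\mu(w+y-J)}\big),$$
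where all functions are evaluated at time $t$. Since $0\le J\le w+y$, this is at most $\mu(w)\mu(y)+\mu(J)$. This proves (19).

**Step 4: two separated regions cannot both explode.** Let $f_1,f_2\in C_+$ have disjoint supports. Choose $\chi_1,\chi_2\in C_+$ with $\chi_1+\chi_2=1$ and $\operatorname{supp}\chi_i\cap\operatorname{supp}f_i=\emptyset$.

On $\{t<\zeta\}$, the conditional probability of $\{\zeta\le t+h\}$ given the past at time $t$ is
$$1-e_{v(h)}(X_t)\le\sum_{i=1}^2\big(1-e_{\chi_iv(h)}(X_t)\big). \tag{20}$$
Sum (19) over the multiples of $h$ in $[t_0,T]$. For $h<t_0$ this gives
$$\mathbb E_\mu\Big[1-\exp\big(-\varepsilon\min_iX_{\zeta_h}(f_i)\big);\ 2t_0<\zeta\le T\Big]\le Cy^*_\varepsilon .$$
Let $h\downarrow0$ and then $\varepsilon\downarrow0$. Since $t_0$ and $T$ are arbitrary, almost surely on $\{\zeta<\infty\}$ the masses $X_t(f_1)$ and $X_t(f_2)$ do not both tend to infinity as $t\uparrow\zeta$.

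**Step 5: the interior does not explode.** Let $f_1\in C_+$ have support in $D$. Choose $\chi_1+\chi_2=1$ in $C_+$ with $\operatorname{supp}\chi_1\cap\operatorname{supp}f_1=\emptyset$ and $\operatorname{supp}\chi_2\subset D$.

Since $v\le G(1_\Gamma v^m)$, the Gaussian bound gives $\eta_h:=\|\chi_2v(h)\|_\infty\le Ce^{-c/h}$. For small $h$, the function
$$(1+h^2)\,v(\cdot+h^2)+\eta_h$$
is a strictly positive supersolution. In $D$ this is immediate. On $\Gamma$ it amounts to
$$\eta_h\le\big((1+h^2)^{1/m}-(1+h^2)\big)\,v(\cdot+h^2).$$
The right side is at least $ch^{2+2\omega}$, by (15) and because $v$ is nondecreasing in time.

By Lemma 6 and (17), $V_t(\chi_2v(h))-v(t)\le Ch^2$ on $[t_0,T]$. So the second term in (20), summed over the multiples of $h$, has expectation $O(h)$. Using (19) for the first term, we obtain
$$\mathbb E_\mu\big[1-e_{\varepsilon f_1}(X_{\zeta_h});\ 2t_0<\zeta\le T\big]\le Cy^*_\varepsilon+Ch .$$
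Thus, almost surely on $\{\zeta<\infty\}$, $X_t(f_1)$ does not tend to infinity.

**Step 6: from upper limits to limits.** On $\{\zeta<\infty\}$, let $\mathcal S$ be the set of $x\in E$ such that $\limsup_{t\uparrow\zeta}X_t(U)=\infty$ for every open $U\ni x$. We claim that, almost surely, $X_t(f)\to\infty$ for every $f\in C_+$ that is positive at some point of $\mathcal S$.

Take $U',U$ from a countable base with $\overline{U'}\subset U$, and take a rational $b>0$. For $t\le b$ put
$$\psi_t(x)=e^{-\alpha(b-t)}\,\mathbf P_x(B_r\in U\text{ for all }r\le b-t).$$
Then $\psi_t\le1_U$, and $e^{-\alpha(t-s)}P_{t-s}\psi_t\ge\psi_s$ for $s\le t$. There is also a $\delta>0$, depending only on $U',U$, such that $\psi_t\ge\frac12$ on $U'$ when $b-t\le\delta$.

By (9), $V_r\psi\ge e^{-\alpha r}P_r\psi$ for $\psi\in C_+$. Hence $Q_re_\psi\le e_{e^{-\alpha r}P_r\psi}$. This inequality is stable under bounded pointwise limits, so it holds for all bounded Borel $\psi\ge0$.

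It follows that $1_{t<\zeta}\,e^{-X_t(\psi_t)}$, $t\le b$, is a bounded supermartingale. Almost surely it has left limits along the rationals at every time.

Suppose that $\limsup_{t\uparrow\zeta}X_t(U')=\infty$, and choose a rational $b\in(\zeta,\zeta+\delta)$. Since $X$ is right continuous and $U'$ is open, the upper limit along the rationals is also infinite. So the left limit of the supermartingale at $\zeta$ is $0$. Therefore $X_t(U)\to\infty$ along the rationals. By right continuity, $X_t(f)\to\infty$ for every $f\in C_+$ with $\inf_Uf>0$. This proves the claim.

**Conclusion.** By Theorem 2(iii) and compactness, $\mathcal S\neq\emptyset$. Apply Steps 4 and 5 to a countable family of bump functions and use Step 6. It follows that $\mathcal S$ contains neither two distinct points nor a point of $D$. So $\mathcal S=\{Z\}$ with $Z\in\Gamma$.

For every open $U\ni Z$, Step 6 gives $X_t(U)\to\infty$. The compact set $E\setminus U$ is disjoint from $\mathcal S$, so a finite cover gives $\limsup_{t\uparrow\zeta}X_t(E\setminus U)<\infty$. ∎

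## References

- [AE] J. Aguirre, M. Escobedo, A Cauchy problem for $u_t-\Delta u=u^p$ with $0<p<1$. Asymptotic behaviour of solutions, *Ann. Fac. Sci. Toulouse Math.* 8 (1986/87).
- [AKMS] G. Alsmeyer, K. Kolesko, M. Meiners, J. Stonner, Explosion of Crump–Mode–Jagers processes with critical immediate offspring, arXiv:2503.05476.
- [BB] V. Barbu, L. Beznea, Measure-valued branching processes associated with Neumann nonlinear semiflows, *J. Math. Anal. Appl.* 441 (2016); revised version arXiv:1803.05639.
- [BG] P. Baras, J. A. Goldstein, The heat equation with a singular potential, *Trans. Amer. Math. Soc.* 284 (1984).
- [BH] R. F. Bass, P. Hsu, Some potential theory for reflecting Brownian motion in Hölder and Lipschitz domains, *Ann. Probab.* 19 (1991).
- [BlG] R. M. Blumenthal, R. K. Getoor, *Markov Processes and Potential Theory*, Academic Press, 1968.
- [CER] C. Cortázar, M. Elgueta, J. D. Rossi, Uniqueness and non-uniqueness for a system of heat equations with non-trivial coupling at the boundary, *Nonlinear Anal.* 37 (1999).
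- [CM] X. Cabré, Y. Martel, Existence versus explosion instantanée pour des équations de la chaleur linéaires avec potentiel singulier, *C. R. Acad. Sci. Paris* 329 (1999).
- [DDM] J. Dávila, L. Dupaigne, M. Montenegro, The extremal solution of a boundary reaction problem, *Commun. Pure Appl. Anal.* 7 (2008).
- [DV] J.-F. Delmas, P. Vogt, Non-linear Neumann's condition for the heat equation: a probabilistic representation using catalytic super-Brownian motion, *Ann. Inst. H. Poincaré Probab. Statist.* 41 (2005).
- [Dy] E. B. Dynkin, Branching particle systems and superprocesses, *Ann. Probab.* 19 (1991).
- [Fi] P. J. Fitzsimmons, Construction and regularity of measure-valued Markov branching processes, *Israel J. Math.* 64 (1988).
- [FOT] M. Fukushima, Y. Oshima, M. Takeda, *Dirichlet Forms and Symmetric Markov Processes*, 2nd ed., de Gruyter, 2011.
- [FS] K. Fleischmann, A. Sturm, A super-stable motion with infinite mean branching, *Ann. Inst. H. Poincaré Probab. Statist.* 40 (2004).
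- [FW] H. Fujita, S. Watanabe, On the uniqueness and non-uniqueness of solutions of initial value problems for some quasi-linear parabolic equations, *Comm. Pure Appl. Math.* 21 (1968).
- [Gre] D. R. Grey, Asymptotic behaviour of continuous time, continuous state-space branching processes, *J. Appl. Probab.* 11 (1974).
- [Gri] G. Gripenberg, Unique solutions of some Volterra integral equations, *Math. Scand.* 48 (1981).
- [GS] P. Gyrya, L. Saloff-Coste, *Neumann and Dirichlet Heat Kernels in Inner Uniform Domains*, Astérisque 336, 2011.
- [Li] Z. Li, *Measure-Valued Branching Markov Processes*, Springer, 2011.
- [LL] P.-S. Li, Z. Li, Uniqueness problem for the backward differential equation of a continuous-state branching process, arXiv:2405.05879.
- [LRS] R. Laister, J. C. Robinson, M. Sierżęga, A necessary and sufficient condition for uniqueness of the trivial solution in semilinear parabolic equations, arXiv:1701.04860.
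- [SSV] R. L. Schilling, R. Song, Z. Vondraček, *Bernstein Functions*, 2nd ed., de Gruyter, 2012.
- [Wa] S. Watanabe, A limit theorem of branching processes and continuous state branching processes, *J. Math. Kyoto Univ.* 8 (1968).
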